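\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cO}{\mathscr{O}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\pagestyle{plain}

\title{Families of polygons and short periodic billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of K.~Irie's theorem that every smoothly bounded
domain in $\R^n$ with compact closure carries a periodic billiard trajectory
which bounces at most $n+1$ times and is no longer than $2(n+1)$ times the
inradius. The trajectory is found by a single min-max over closed polygons with
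$n+1$ vertices. The topological ingredients are Brouwer's theorem and a covering
of $\R^n$ by $n+1$ families of disjoint cubes. The boundary need only be of
class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\Omega\subset\R^n$ is a bounded domain with $C^1$ boundary. Thus,
near each boundary point, $\Omega=\{g<0\}$ and $\bar\Omega=\{g\le 0\}$ for a
$C^1$ function $g$ with nonvanishing gradient. The outward unit normal
$\nu=\nabla g/|\nabla g|$ is continuous on $\partial\Omega$, and $\Omega$ is the
interior of $\bar\Omega$.

As in \cite{Irie1}, we call a nonconstant continuous map
$\gamma\colon\R/\tau\Z\to\bar\Omega$ a \textit{periodic billiard trajectory} if
the following hold for some finite set $\cB\subset\R/\tau\Z$, the set of
\textit{bounce times}:
\begin{itemize}
\item Away from $\cB$, the map $\gamma$ is smooth and $\ddot\gamma=0$.
\item If $t\in\cB$, then $\gamma(t)\in\partial\Omega$, and the one-sided
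velocities $\dot\gamma(t^-)$, $\dot\gamma(t^+)$ have equal tangential components
and opposite, nonzero normal components.
\end{itemize}

We write $|\gamma|$ for the length of $\gamma$, and $B(x,\rho)$ for the closed
ball with center $x$ and radius $\rho$. The \textit{inradius} $r(\Omega)$ is the
supremum of the radii of the balls contained in $\Omega$. Our purpose is to give
a short proof of the following result.

\begin{thm}[Irie]\label{mainthm}
Every bounded domain $\Omega\subset\R^n$ with $C^1$ boundary carries a periodic
billiard trajectory $\gamma$ with at most $n+1$ bounce times such that
\[
2r(\Omega)\le|\gamma|\le 2(n+1)\,r(\Omega).
\]
\end{thm}

\begin{rem}
The results quoted here for nonconvex domains assume a smooth boundary. Benci and
Giannoni \cite{BG} found a trajectory with at most $n+1$ bounce times. Length
bounds in terms of volume and of diameter are due to Viterbo \cite{Viterbo} and
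to Albers and Mazzucchelli \cite{AM}, respectively.

The bound $|\gamma|\le C_n r(\Omega)$, together with the bound on bounce times,
is the main theorem of \cite{Irie1}. The constants stated above were obtained in
\cite{Irie2}. Both papers use symplectic homology. The simplest earlier proof
that we know is in \cite{Irie3}. It uses Morse theory on Hilbert manifolds of
loops, and it also covers Riemannian manifolds with boundary, which we do not
treat. All three proofs follow \cite{BG} in replacing the wall by a singular
potential, extracting a limit of smooth orbits, and counting bounce times by a
Morse index estimate.

For convex domains, the constant $2(n+1)$ is due to Artstein-Avidan and Ostrover
\cite{AO}. In that case there is also an elementary method, due to D.~Bezdek and
K.~Bezdek \cite{BB} (see also \cite{ABKS}): one minimizes length among polygons
which cannot be translated into $\Omega$, and Helly's theorem reduces the number
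of vertices to $n+1$. That argument depends on convexity.
\end{rem}

We work from the outset with closed polygons having $n+1$ vertices. No potential
and no limit of approximate orbits is needed, and the bound on bounce times holds
without any index estimate. Using $n$-parameter families of polygons which leave
$\bar\Omega$, we define a min-max value $c$ of the length, and we show:
\begin{enumerate}
\item[(A)] $2r(\Omega)\le c\le 2(n+1)r(\Omega)$.
\item[(B)] Some polygon with $n+1$ vertices and length $c$ traces a periodic
billiard trajectory.
\end{enumerate}
Together, (A) and (B) give theorem \ref{mainthm}.

The obstacle to using polygons in a nonconvex domain is that an edge can leave
$\bar\Omega$ even though the law of reflection holds at every vertex. We overcome
it by proposition \ref{prop:inscribe}: in an $n$-parameter family of polygons
which leave $\bar\Omega$, the $n+1$ vertices can be slid along the polygons,
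continuously in the parameter, so that some vertex always lies outside
$\bar\Omega$. To our knowledge this step is new, and it is what makes the
finite-dimensional argument possible.

The other ideas have known sources. The division into (A) and (B) comes from
\cite{Irie1}. The value $c$ and its upper bound are polygonal counterparts of
Irie's constructions in \cite{Irie2,Irie3}, where the cycle of constant loops is
filled in relative to the loops meeting the boundary. Shortening a family of
curves by inscribing polygons goes back to Birkhoff \cite{Birkhoff}, and patching
directions of descent by a partition of unity is the pseudo-gradient construction
of Palais \cite{Palais}. We use no theorem from these works. Beyond calculus and
compactness, we need only two classical facts:
\begin{itemize}
\item (Brouwer) A continuous map from a closed ball in $\R^n$ to itself which is
the identity on the boundary is onto.
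\item (Tietze) A continuous map from a closed subset of a metric space to a
closed Euclidean ball extends continuously to the whole space, with values in the
same ball.
\end{itemize}

Section 2 contains a selection lemma, which is the source of the number $n+1$.
In section 3 we define $c$ and apply the lemma twice, to obtain (A) and
proposition \ref{prop:inscribe}. Section 4 proves (B).

\section{A selection lemma}\label{sec:selection}

The covering by shifted cubes in the next proof is classical; see Kolmogorov
\cite{Kolmogorov} and Ostrand \cite{Ostrand}.

\begin{lem}\label{lem:selection}
Let $D\subset\R^n$ be compact, let $C$ be a closed ball in some Euclidean space,
and let $\Phi\colon D\times C\to\R^n$ be continuous. Suppose that for every
$x\in D$ there is $y\in C$ with $\Phi(x,y)\notin\bar\Omega$. Then there are
continuous maps $y_0,\dots,y_n\colon D\to C$ such that, for every $x\in D$,
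\[
\Phi\bigl(x,y_i(x)\bigr)\notin\bar\Omega\quad\text{for at least one $i$.}
\]
\end{lem}

\begin{proof}
The sets $U_y:=\{x\in D\mid\Phi(x,y)\notin\bar\Omega\}$, $y\in C$, form an open
cover of $D$. By the Lebesgue number lemma there is $h>0$ such that, for every
closed cube $Q$ of side $nh$, the set $Q\cap D$ lies in $U_{y(Q)}$ for some
$y(Q)\in C$.

For $i=0,\dots,n$, let $D_i$ be the set of points of $D$ which have no coordinate
in
\[
G_i:=\bigl(ih,(i+1)h\bigr)+(n+1)h\Z\subset\R.
\]
The $n+1$ sets $G_i$ are pairwise disjoint, and a point has only $n$ coordinates.
Hence $D=D_0\cup\dots\cup D_n$.

The set $\R\setminus G_i$ consists of closed intervals of length $nh$, separated
by gaps of length $h$. So $D_i$ is a finite disjoint union of closed sets
$Q\cap D$, where the $Q$ are cubes of side $nh$. Put $y_i:=y(Q)$ on each of them.
This defines a continuous map $D_i\to C$, which we extend to $D$ by Tietze's
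theorem. By construction, $\Phi(x,y_i(x))\notin\bar\Omega$ for all $x\in D_i$.
\end{proof}

\section{A min-max value via polygons}\label{sec:minmax}

\subsection{The definition}

Write $r:=r(\Omega)$, and fix a closed ball $D\supset\bar\Omega$ with
$\dist(\bar\Omega,\partial D)\ge 2r$. A \textit{polygon} is a point
$q=(q_0,\dots,q_n)$ of the compact convex set $\cP:=D^{n+1}$. Its vertices $q_i$
may coincide, and we set $q_{n+1}:=q_0$. It traces the closed curve
\[
\gamma_q\colon[0,n+1]\to D,\qquad
\gamma_q(i+t):=(1-t)q_i+tq_{i+1}\quad(0\le i\le n,\ 0\le t\le 1).
\]
The length
\[
L(q):=\sum_{i=0}^n|q_{i+1}-q_i|
\]
is a continuous convex function on $\cP$. The polygons which leave $\bar\Omega$
form an open subset of $\cP$:
\[
\cO:=\{q\in\cP\mid\gamma_q(t)\notin\bar\Omega\text{ for some }t\}.
\]

\begin{defn}
An \textit{admissible family} is a continuous map $f\colon D\to\cO$ such that
$f(x)=(x,\dots,x)$ for all $x\in\partial D$. We put
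\[
c:=\inf_{f\text{ admissible}}\ \max_{x\in D}L\bigl(f(x)\bigr).
\]
\end{defn}

\subsection{Basic properties}

We begin with (A).

\begin{prop}\label{prop:bounds}
Admissible families exist, and $2r\le c\le 2(n+1)r$.
\end{prop}

\begin{proof}
Fix $\rho\in(r,2r)$, and define $\Phi\colon D\times B(0,\rho)\to D$ by
\[
\Phi(x,y):=x+\chi(x)y,\qquad \chi(x):=\min\{1,\dist(x,\partial D)/\rho\}.
\]
If $x\notin\bar\Omega$, then $\Phi(x,0)\notin\bar\Omega$. If $x\in\bar\Omega$,
then $\chi(x)=1$, so the image of $\Phi(x,\cdot)$ is $B(x,\rho)$. This ball is
not contained in $\bar\Omega$, since otherwise its interior would lie in
$\Omega$, contrary to $\rho>r$. Hence lemma \ref{lem:selection} provides maps
$y_0,\dots,y_n$, and
\[
f(x):=\bigl(\Phi(x,y_0(x)),\dots,\Phi(x,y_n(x))\bigr)
\]
lies in $\cO$ for every $x$. As $\chi=0$ on $\partial D$, the family $f$ is
admissible. All vertices of $f(x)$ lie in $B(x,\rho)$, so
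$L(f(x))\le 2(n+1)\rho$. Letting $\rho\to r$ gives the upper bound.

For the lower bound, choose $z\in\Omega$ with $\dist(z,\partial\Omega)=r$. Let
$f=(f_0,\dots,f_n)$ be any admissible family. By Brouwer's theorem, $f_0(x)=z$
for some $x\in D$. The closed curve $\gamma_{f(x)}$ passes through $z$ and leaves
$\bar\Omega$, so $L(f(x))\ge 2r$.
\end{proof}

A polygon in $\cO$ may have all its vertices in $\bar\Omega$. The next
proposition removes such polygons from a family at no cost in length.

\begin{prop}\label{prop:inscribe}
For every admissible family $f$ there is an admissible family $\tilde f$ such
that, for all $x\in D$, the polygon $\tilde f(x)$ has a vertex outside
$\bar\Omega$ and $L(\tilde f(x))\le L(f(x))$.
\end{prop}

\begin{proof}
Apply lemma \ref{lem:selection} with $C=[0,n+1]$ and
$\Phi(x,t)=\gamma_{f(x)}(t)$. Let $t_0(x)\le\dots\le t_n(x)$ be the numbers
$y_0(x),\dots,y_n(x)$ in increasing order. Sorting is a continuous operation, so
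\[
\tilde f(x):=\bigl(\gamma_{f(x)}(t_0(x)),\dots,\gamma_{f(x)}(t_n(x))\bigr)
\]
is continuous in $x$. This polygon has a vertex outside $\bar\Omega$, and it
equals $(x,\dots,x)$ when $x\in\partial D$. The times $t_i(x)$ cut the closed
curve $\gamma_{f(x)}$ into $n+1$ arcs, and the edges of $\tilde f(x)$ are their
chords. Hence $L(\tilde f(x))\le L(f(x))$.
\end{proof}

\section{Short periodic billiard trajectories}\label{sec:billiard}

It remains to establish (B), in the following form.

\begin{thm}\label{thm:billiard}
The number $c$ is the length of a periodic billiard trajectory with at most $n+1$
bounce times.
\end{thm}

We try to shorten a polygon while pushing its boundary vertices outwards. Where
this is impossible we find a billiard trajectory (lemma \ref{lem:critical}).
Elsewhere it can be done continuously (lemma \ref{lem:deform}).

\begin{defn}\label{defn:improve}
A polygon $w$ \textit{improves} a polygon $q$ if both of the following hold:
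\begin{enumerate}
\item[(i)] $L(w)<L(q)$.
\item[(ii)] If $q\notin\cO$, then $\langle w_i-q_i,\nu(q_i)\rangle>0$ for every
$i$ with $q_i\in\partial\Omega$.
\end{enumerate}
We call $q$ \textit{critical} if no polygon improves it.
\end{defn}

For fixed $q$, the polygons which improve $q$ form a convex set, because $L$ is
convex. For fixed $w$, the polygons improved by $w$ form an open subset of $\cP$.
Indeed, its complement is the union of the closed sets $\{L\le L(w)\}$ and
\[
\{q\in\cP\setminus\cO\mid q_i\in\partial\Omega,\
\langle w_i-q_i,\nu(q_i)\rangle\le 0\}\qquad(0\le i\le n).
\]
In particular, the set of critical polygons is compact.

\begin{lem}\label{lem:critical}
If $q$ is critical and $L(q)>0$, then $\gamma_q$, parametrized by arc length, is
a periodic billiard trajectory with at most $n+1$ bounce times.
\end{lem}

\begin{proof}
If $q$ were in $\cO$, any polygon of length $0$ would improve it. So the whole
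curve $\gamma_q$ lies in $\bar\Omega$.

Group the vertices of $q$ into maximal blocks of cyclically consecutive equal
points. Let $p_j$, $j\in\Z/m\Z$, be the positions of the blocks in cyclic order.
Then $2\le m\le n+1$ and $p_{j+1}\ne p_j$. Put
\[
u_j:=\frac{p_{j+1}-p_j}{|p_{j+1}-p_j|},\qquad
V_j:=\begin{cases}
\R^n&(p_j\in\Omega),\\
\{v\in\R^n\mid\langle v,\nu(p_j)\rangle>0\}&(p_j\in\partial\Omega).
\end{cases}
\]
Choose vectors $v_j\in V_j$, and let $w^s$ be obtained from $q$ by moving the
$j$-th block to $p_j+sv_j$ for each $j$. For small $s>0$, the polygon $w^s$ lies
in $\cP$ and satisfies (ii), so it violates (i). Therefore
\[
0\le\frac{d}{ds}\Big|_{s=0}L(w^s)
=\sum_j\langle u_j,v_{j+1}-v_j\rangle
=\sum_j\langle u_{j-1}-u_j,v_j\rangle.
\]
Letting all but one of the $v_j$ tend to $0$, we get
$\langle u_{j-1}-u_j,v\rangle\ge 0$ for every $j$ and every $v\in V_j$.

If $u_{j-1}=u_j$, the curve runs straight through $p_j$. Otherwise the last
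inequality forces $p_j\in\partial\Omega$ and $u_{j-1}-u_j=\lambda\nu(p_j)$ with
$\lambda>0$. In that case $u_{j-1}$ and $u_j$ have the same tangential component.
Since they are distinct unit vectors, their normal components are opposite and
nonzero. Thus the law of reflection holds at each of the at most $m$ corners.
\end{proof}

\begin{lem}\label{lem:deform}
Let $A\subset\cP$ be a compact set containing no critical polygon. Then there are
$s_0>0$ and a continuous map $H\colon A\times[0,s_0]\to\cP$ with $H(q,0)=q$ such
that, for all $q\in A$ and $0<s\le s_0$:
\begin{enumerate}
\item[(1)] $L(H(q,s))<L(q)$.
\item[(2)] If $q$ has a vertex outside $\bar\Omega$, then $H(q,s)\in\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $A$ by finitely many open sets $W_\alpha$ such that a single polygon
$w^\alpha$ improves every element of $W_\alpha$. Take a continuous partition of
unity $(\varphi_\alpha)$ on $A$ subordinate to this cover. By convexity,
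$w(q):=\sum_\alpha\varphi_\alpha(q)w^\alpha$ improves $q$ for every $q\in A$.
Define
\[
H(q,s):=(1-s)q+s\,w(q)\qquad(0\le s\le 1).
\]
Since $L$ is convex, (1) holds for all $s\in(0,1]$.

Suppose that (2) fails for every $s_0\in(0,1]$. Then there are $q^k\in A$ and
positive numbers $s_k\to 0$ such that $q^k$ has a vertex outside $\bar\Omega$ and
$H(q^k,s_k)\notin\cO$. After passing to a subsequence, that vertex has a fixed
index $i$, and $q^k\to q\in A$. Then $H(q^k,s_k)\to q$ as well. Since $\cO$ is
open, $q\notin\cO$.

Put $v_k:=w(q^k)_i-q^k_i$. We have
\[
q^k_i\notin\bar\Omega,\qquad q^k_i+s_kv_k\in\bar\Omega.
\]
Both points tend to $q_i$, so $q_i\in\partial\Omega$. Let $g$ be a defining
function of $\Omega$ near $q_i$, as in section \ref{sec:intro}. For large $k$ we
have $g(q^k_i+s_kv_k)\le 0<g(q^k_i)$. By the mean value theorem,
$\langle v_k,\nabla g(z_k)\rangle<0$ for some $z_k$ on the segment between the
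two points. In the limit,
\[
\langle w(q)_i-q_i,\nu(q_i)\rangle\le 0.
\]
This contradicts (ii), since $w(q)$ improves $q$ and $q\notin\cO$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:billiard}]
By proposition \ref{prop:bounds}, $0<c<\infty$. By lemma \ref{lem:critical}, it
suffices to find a critical polygon of length $c$. Suppose there is none. The
critical polygons form a compact set, so for some $\delta\in(0,c)$ none of them
lies in
\[
A:=\{q\in\cP\mid |L(q)-c|\le\delta\}.
\]
Take $s_0$ and $H$ from lemma \ref{lem:deform}, and define a continuous map
$T\colon\cP\to\cP$ by
\[
T(q):=\begin{cases}
H\bigl(q,\,s_0(1-|L(q)-c|/\delta)\bigr)&(|L(q)-c|\le\delta),\\
q&(|L(q)-c|\ge\delta).
\end{cases}
\]
This map fixes the polygons of length $0$. By (2), it sends every polygon with a
vertex outside $\bar\Omega$ into $\cO$. By (1), $L(T(q))<c$ whenever $L(q)\le c$.
In other words, $L>c$ on the compact set $\{L\circ T\ge c\}$. Hence there is
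$\varepsilon>0$ such that
\[
L(q)<c+\varepsilon\implies L(T(q))<c.
\]

Choose an admissible family $f$ with $\max_D L\circ f<c+\varepsilon$, and let
$\tilde f$ be given by proposition \ref{prop:inscribe}. Then $T\circ\tilde f$ is
an admissible family, and $\max_D L\circ T\circ\tilde f<c$. This contradicts the
definition of $c$.
\end{proof}

Proposition \ref{prop:bounds} and theorem \ref{thm:billiard} prove theorem
\ref{mainthm}.

\begin{rem}
A triangle in a disc of radius $\rho$ has perimeter at most $3\sqrt3\,\rho$. So
for $n=2$ the proof of proposition \ref{prop:bounds} gives
$|\gamma|\le 3\sqrt3\,r(\Omega)$ in place of $|\gamma|\le 6r(\Omega)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABKS}
Akopyan, A., Balitskiy, A., Karasev, R., Sharipova, A.: Elementary approach to
closed billiard trajectories in asymmetric normed spaces, Proc. Amer. Math. Soc.
144, 4501--4513 (2016)

\bibitem{AM}
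Albers, P., Mazzucchelli, M.: Periodic bounce orbits of prescribed energy,
Int. Math. Res. Notices, doi:10.1093/imrn/rnq193 (2010)

\bibitem{AO}
Artstein-Avidan, S., Ostrover, Y.: Bounds for Minkowski billiard trajectories in
convex bodies, Int. Math. Res. Notices 2014, 165--193 (2014)

\bibitem{BG}
Benci, V., Giannoni, F.: Periodic bounce trajectories with a low number of bounce
points, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6, 73--93 (1989)

\bibitem{BB}
Bezdek, D., Bezdek, K.: Shortest billiard trajectories, Geom. Dedicata 141,
197--206 (2009)

\bibitem{Birkhoff}
Birkhoff, G.D.: Dynamical systems, Amer. Math. Soc. Colloq. Publ. 9 (1927)

\bibitem{Irie1}
Irie, K.: Symplectic capacity and short periodic billiard trajectory, Math. Z.
272, 1291--1320 (2012)

\bibitem{Irie2}
Irie, K.: Symplectic homology of disc cotangent bundles of domains in Euclidean
space, J. Symplectic Geom. 12, 511--552 (2014)

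\bibitem{Irie3}
Irie, K.: Periodic billiard trajectories and Morse theory on loop spaces,
Comment. Math. Helv. 90, 225--254 (2015)

\bibitem{Kolmogorov}
Kolmogorov, A.N.: On the representation of continuous functions of many variables
by superposition of continuous functions of one variable and addition, Dokl.
Akad. Nauk SSSR 114, 953--956 (1957)

\bibitem{Ostrand}
Ostrand, P.A.: Dimension of metric spaces and Hilbert's problem 13, Bull. Amer.
Math. Soc. 71, 619--622 (1965)

\bibitem{Palais}
Palais, R.S.: Lusternik--Schnirelman theory on Banach manifolds, Topology 5,
115--132 (1966)

\bibitem{Viterbo}
Viterbo, C.: Metric and isoperimetric problems in symplectic geometry, J. Amer.
Math. Soc. 13, 411--431 (2000)

\end{thebibliography}

\end{document}
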